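\documentclass[prl,aps,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}{\dagger}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ew}{\mathbb{E}_w}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\head}[1]{\medskip{\it #1}:}
\newcommand{\claim}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }

\begin{document}

\title{Absence of many-body mobility edges for interacting fermions\\
in a slowly varying aperiodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider interacting spinless fermions on a chain with the potential $h\cos(2\pi\alpha i^\nu+\phi)$, $0<\nu<1$. Numerical studies of this model have found many-body mobility edges and, at large $h$, a fully many-body localized phase. We prove that neither survives the thermodynamic limit. For every $h$, every interaction strength, every filling and every energy density inside the spectrum, all but an exponentially small fraction of the eigenstates are thermal on almost every block of fixed length. Long blocks carry the thermal entropy density, the area law fails at almost every cut, and the return probability averages to its thermal value. The normalized participation ratio in Fock space vanishes in these thermal states at every finite temperature, so it cannot locate a mobility edge. The proof rests on a second theorem: the uniform XXZ chain is ergodic in all its Gibbs states at every anisotropy, including the easy-axis regime. Localization on a length scale that diverges with the system size is not excluded.
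\end{abstract}
\maketitle

A random potential localizes a quantum particle in one dimension~\cite{Anderson}, and perturbation theory indicates that weak interactions can leave this intact, producing many-body localization (MBL)~\cite{Basko}. Some deterministic potentials instead have single particle mobility edges (MEs), which separate localized from extended orbitals. Does the interacting system then have many-body MEs, that is, energy densities at which its eigenstates change from localized to thermal? In this work we answer the question in the thermodynamic limit for spinless fermions in a slowly varying aperiodic potential. We prove that there is no such transition, however strong the potential.

An MBL phase has local integrals of motion. Its eigenstates have area law entanglement and violate the eigenstate thermalization hypothesis (ETH)~\cite{Huse,ETH}. Whether it can occupy only part of the spectrum is disputed. A heuristic argument based on mobile hot regions says that it cannot~\cite{DeRoeck}, while a recently constructed hierarchical chain does have a many-body ME~\cite{TuLi}. The standard proofs that most eigenstates are thermal~\cite{Biroli,Mori} do not help here. Without translation invariance they apply only to spatially averaged observables, which also look thermal in an MBL phase. What is needed is ergodicity of local observables. This is known in general for averages along space-time rays of almost every velocity~\cite{Doyon}, which does not cover averages at a fixed position.

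The slowly varying potential of strength $h$ has single particle MEs at $\pm(2t-h)$ for $h<2t$, where $t$ is the hopping, and only localized orbitals for $h>2t$~\cite{Fishman,Sarma}. Modak and Mukerjee found no MBL at half filling for $h<2t$~\cite{Modak}. Nag and Garg~\cite{NG} found by exact diagonalization that at quarter filling the bottom and the top of the spectrum stay localized, giving two many-body MEs, and that the whole spectrum is localized for $h\gg2t$. Li, Tu and Das Sarma~\cite{LTD} combined exact diagonalization with a heuristic renormalization group. They found an effective MBL phase in which large thermal clusters are separated by localized regions, and left its thermodynamic limit open. Our main finding is that at every energy density the non-thermal regions fill a vanishing fraction of the chain in almost every eigenstate. We then determine the behavior of the entanglement entropy, the participation ratio, the Shannon entropy and the return probability, which were used as diagnostics in Ref.~\cite{NG}.

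The Hamiltonian on an open chain of $L$ sites is
\be
H=-t\sum_i(c_i^\dg c_{i+1}+{\rm h.c.})+V\sum_i n_in_{i+1}+\sum_i h_in_i,
\label{model}
\ee
with $h_i=h\cos(2\pi\alpha i^\nu+\phi)$. We take $t$, $V$ and $\alpha$ nonzero, $h$ arbitrary and $0<\nu<1$. Let $N=\sum_in_i$, and let $H_0$ be the Hamiltonian at $h=0$. Let $\omega_w$ be the Gibbs state of the infinite uniform chain with weight $e^{-\beta(H_0+wN)+\mu N}$, and $p(w)$ its pressure, the logarithm of the partition function per site. We write $\Ew$ for the average over $w=h\cos\vartheta$ with $\vartheta$ uniform. As shown below, the pressure of the model~(\ref{model}) is $\cP(\beta,\mu)=\Ew\,p(w)$.

Fix an energy density $e$ and a filling $\rho$ in the interior of the set of values attainable as $L\to\infty$. Then $\cP+\beta e-\mu\rho$ grows linearly at infinity, so the entropy density
\be
s=\min_{\beta,\mu\in\mathbb R}\,[\cP(\beta,\mu)+\beta e-\mu\rho]
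\ee
is attained. We fix $(\beta,\mu)$ at the minimum, where $e=-\partial_\beta\cP$ and $\rho=\partial_\mu\cP$. Negative $\beta$ describes the upper part of the spectrum. For a state $\Psi$, let $\Psi_{i,r}$ be its reduced density matrix on the $r$ sites starting at $i$, and let $\omega_w|_r$ be that of $\omega_w$. The distance from local equilibrium is
\be
D_r(\Psi)=\frac1L\sum_{i=1}^{L-r+1}\big\|\Psi_{i,r}-\omega_{h_i}|_r\big\|_1 .
\ee
The norm is taken before the sum, so a frozen pattern of occupations cannot average out.

\claim{Theorem 1} {\it For every $r\ge1$ and $\epsilon>0$ there are $c,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and let $L$ be large enough. For every $\phi$ and every orthonormal eigenbasis of $H$ with $N=\lfloor\rho L\rfloor$, all but a fraction $e^{-cL}$ of the eigenstates in the shell $|E/L-e|\le\delta$ satisfy $D_r(\Psi)\le\epsilon$.}

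\smallskip
We call a property \emph{typical} if it holds in this sense. Theorem~1 will follow from a result on the uniform chain.

\claim{Theorem 2} {\it Let $O$ be a local Hermitian operator that conserves $N$, and let $O_T=T^{-1}\int_0^Te^{iH_0\tau}Oe^{-iH_0\tau}d\tau$ on the infinite chain. For all $V\ne0$ and all real $\beta,\mu,w$,}
\be
\lim_{T\to\infty}\omega_w\big([O_T-\omega_w(O)]^2\big)=0 .
\ee

We use the Lieb--Robinson bound~\cite{LR,BR} and three facts about a translation invariant finite range Hamiltonian $K$ on a spin chain~\cite{Araki,BR,Bluhm}.

(A1) The Gibbs states $e^{-K}/\Tr e^{-K}$ of open chains and of rings converge to a single translation invariant state with exponentially decaying correlations. The pressure and local expectation values are analytic in the couplings, and the first derivatives of the pressure are the corresponding mean densities.

(A2) For local $Y$, $e^{\lambda K}Ye^{-\lambda K}$ converges in norm as the chain grows, uniformly for $|\lambda|\le1$.

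(A3) Cutting one bond changes $e^{-K}$, in the order of positive operators, by at most a factor independent of the length of the chain.

Below we first derive Theorem~1 and its consequences from Theorem~2, and then prove Theorem~2.

\head{Eigenstate thermalization}
The argument combines the idea behind quantum ergodicity~\cite{Shnirelman} with a large deviation bound as in Ref.~\cite{Mori}. Let $Z_i(w)$ be the translates of a local Hermitian operator that depends continuously on $w$, and let $Z=\sum_iZ_i(h_i)$, summed over the terms that fit in the chain. Let $p_\lambda(w)$ be the pressure of the uniform chain with $\lambda\sum_iZ_i(w)$ added to the exponent. Then
\be
\lim_{L\to\infty}\frac1L\ln\Tr e^{-\beta H+\mu N+\lambda Z}=\Ew\,p_\lambda(w)\equiv\cP_\lambda ,
\label{pressure}
\ee
uniformly in $\phi$. To see this, cut the chain into blocks of length $b$ and replace $h_i$ by a constant in each block. Since $|h_{i+1}-h_i|\le Ci^{\nu-1}$, the exponent changes by $O(L/b)+o(L)$ in norm. Each block contributes $b\,p_\lambda(w)+O(1)$, and $\alpha i^\nu$ is equidistributed modulo one~\cite{KN}. Letting $L\to\infty$ and then $b\to\infty$ gives Eq.~(\ref{pressure}).

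Fix $\varepsilon>0$ and a number conserving Hermitian operator $O$ on $r$ sites, with translates $O_i$. By Theorem~2 and dominated convergence, there is a $T$ with $\Ew\,\omega_w([O_T-\omega_w(O)]^2)\le\varepsilon^2$. By the Lieb--Robinson bound, restricting the evolution to a long enough fixed interval around $O_i$ changes its time average by at most $\varepsilon$ in norm, both for $H_0$ and for $H$. Call the restricted $H_0$ average $O_i^{\rm loc}$. On this interval the potential becomes constant as $i\to\infty$, and a constant potential does not affect $O_i$. Hence the time average of $O_i$ under $H$ is within $2\varepsilon$ of $O_i^{\rm loc}$ for all but $O(1)$ sites.

Time averaging does not change expectation values in an eigenstate $\Psi$. With $Z_i(w)=[O_i^{\rm loc}-\omega_w(O)]^2$, the Cauchy--Schwarz inequality therefore gives
\be
\frac1L\sum_i|\la O_i\ra_\Psi-\omega_{h_i}(O)|\le\sqrt{\frac{\la Z\ra_\Psi}{L}}+2\varepsilon+O(1/L).
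\label{dev}
\ee
By (A1) and dominated convergence, the derivative of $\cP_\lambda$ at $\lambda=0$ is $\Ew\,\omega_w(Z_0(w))\le4\varepsilon^2$. So $\cP_\lambda\le\cP+5\varepsilon^2\lambda$ for some $\lambda>0$. Apply Peierls' inequality $\sum_\Psi e^{\la A\ra_\Psi}\le\Tr e^A$ to the exponent in Eq.~(\ref{pressure}). The number of eigenstates in the shell with $\la Z\ra_\Psi>9\varepsilon^2L$ is then at most
\be
\exp\big[(s+|\beta|\delta-4\varepsilon^2\lambda)L+o(L)\big].
\label{bad}
\ee
For all others the left side of Eq.~(\ref{dev}) is at most $6\varepsilon$. Both $\Psi_{i,r}$ and $\omega_w|_r$ commute with the particle number of the block. Repeating the argument for a finite basis of operators $O$ thus gives $D_r\le C_r\varepsilon$ outside a set of size~(\ref{bad}), with the smallest of the $\lambda$'s.

It remains to count the shell. Let $H'$ be the Hamiltonian of the first $L'=\lfloor(1-\zeta)L\rfloor$ sites, with $\zeta>0$ small. Since $\cP$ is differentiable, Chernoff's bound shows that the Gibbs weights of $H'$ concentrate on energies $eL'+o(L)$ and particle numbers $\rho L'+o(L)$. Each such eigenstate has weight $e^{-sL'+o(L)}$, so there are at least $e^{sL'-o(L)}$ of them. For large $L$, each can be completed to exactly $\lfloor\rho L\rfloor$ particles by a Fock state on the remaining sites. Since $\|H-H'\|\le C\zeta L$, Weyl's inequality shows that $H$ has at least as many eigenvalues in the shell once $\zeta$ is small compared with $\delta$. As $\zeta$ is arbitrary, the shell contains at least $e^{sL-o(L)}$ states. Choosing $C_r\varepsilon\le\epsilon$ and $|\beta|\delta_0\le\varepsilon^2\lambda$ proves Theorem~1.

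\head{Entanglement entropy}
By continuity of the von Neumann entropy $S$, typical eigenstates satisfy
\be
\Big|\frac1L\sum_iS(\Psi_{i,r})-\Ew\,S(\omega_w|_r)\Big|\le\epsilon
\ee
for any given $r$ and $\epsilon$. By subadditivity, $S(\omega_w|_r)/r$ converges from above to the entropy density $s(w)$ of $\omega_w$, and $\Ew\,s(w)=s$. Long blocks therefore obey a volume law with the thermal coefficient $s$. This coefficient is positive. Indeed, write the weight of $\omega_w$ as $e^{-K}$, and let $\psi(\lambda)$ be the pressure of $\lambda K$. The entropy density $s_\lambda=\psi-\lambda\psi'$ is analytic, nonnegative, nonincreasing for $\lambda\ge0$, and equal to $\ln2$ at $\lambda=0$. It cannot vanish at a finite $\lambda$.

Reference~\cite{NG} uses the second R\'enyi entropy across a single cut. Every R\'enyi entropy across the bond $(i,i+1)$ is at least $-\ln\Lambda_i$, where $\Lambda_i$ is the largest Schmidt weight. We show that typically $L^{-1}\sum_i\Lambda_i\le\epsilon$ for any given $\epsilon$. Thus these entropies exceed any fixed bound at all but an arbitrarily small fraction of the cuts.

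First, (A3) gives $\omega_w|_r\le Ce^{-K_r}/\Tr e^{-K_r}$, where $K_r$ is $K$ restricted to the block. Using $\|e^{-K_r}\|^2\le\Tr e^{-2K_r}$, we find
\be
\big\|\omega_w|_r\big\|\le Ce^{-r[\psi(1)-\psi(2)/2]+o(r)}\to0 ,
\label{top}
\ee
because $(\psi/\lambda)'=-s_\lambda/\lambda^2<0$.

Next, let $\Phi_i$ be the leading term in the Schmidt decomposition at cut $i$, so that $\la\Psi|\Phi_i\ra=\|\Phi_i\|^2=\Lambda_i$. For $i<j$, we obtain $\Phi_i$ by projecting the sites $\le i$ on one vector, and $\Phi_j$ by projecting the sites $>j$ on one vector. The two projectors commute, so $\la\Phi_i|\Phi_j\ra$ is the squared norm of the doubly projected state. That state is a product over three intervals, which gives $\la\Phi_i|\Phi_j\ra\le\|\Psi_{i+1,j-i}\|$. For $m$ cuts spaced $r$ apart,
\be
\Big(\sum_i\Lambda_i\Big)^2\le\Big\|\sum_i\Phi_i\Big\|^2\le m+2\sum_{i<j}\|\Psi_{i+1,j-i}\| .
\ee
Average over the position of the first cut, and apply Theorem~1 to the block lengths $r,\dots,(m-1)r$. Typically, $(L^{-1}\sum_i\Lambda_i)^2$ is then at most $1/m+\sup_{r'\ge r}\Ew\|\omega_w|_{r'}\|$, up to an arbitrarily small error. By Eq.~(\ref{top}) this is as small as we wish.

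\head{Participation ratio and Shannon entropy}
Let $V_H$ be the dimension of the $N$ particle space, and $S_F$ the Shannon entropy of the Fock space probabilities $|\Psi(\sigma)|^2$. The MEs of Ref.~\cite{NG} were located where
\be
\eta=\frac1{V_H\sum_\sigma|\Psi(\sigma)|^4},\qquad f=\frac{e^{S_F}}{V_H}
\ee
extrapolate to zero. Jensen's inequality gives $\eta\le f$. With $s_b$ the binary entropy, subadditivity gives $S_F\le\sum_is_b(\la n_i\ra_\Psi)$, while $\ln V_H=Ls_b(\rho)+o(L)$. By Theorem~1, typically $S_F/L\le\Ew\,s_b(\omega_w(n_0))+\epsilon$.

The density $\omega_w(n_0)$ has mean $\rho$. It is analytic and increases from $0$ to $1$ as a function of $\mu-\beta w$, so it is not constant in $w$ if $\beta h\ne0$. Strict concavity of $s_b$ then gives $\eta\le f\le e^{-c'L}$ with $c'>0$. For $h\neq0$, both quantities thus vanish in typical, thermal eigenstates at every energy density except possibly $e=V\rho^2$, where $\beta=0$. Their vanishing does not signal localization.

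\head{Return probability}
Let $\la\cdot\ra$ be the normalized trace over the $N$ particle space, and let $C_\infty$ be the infinite time average of $L^{-1}\sum_i\la(n_i(\tau)-\frac12)(n_i-\frac12)\ra$. If $\bar n_i$ is the infinite time average of $n_i$, then
\be
C_\infty=\Big(\frac NL-\frac12\Big)^2+\frac1L\sum_i\Big\la\Big(\bar n_i-\frac NL\Big)^2\Big\ra .
\ee
The infinite time average is an orthogonal projection. Each variance in the sum is therefore at most the variance of the average over a finite time $T$. Far from the ends of the chain, the latter tends to the variance in Theorem~2 at $\beta=0$, by the locality argument used above. Hence $C_\infty\to(\rho-\frac12)^2$ for every $h$. At quarter filling this thermal plateau is $1/16$.

The same bound shows that any operator of bounded norm commuting with $H$ has vanishing overlap with $n_i-\rho$ far from the ends. There are no local integrals of motion of the kind that characterizes MBL.

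\head{Conserved charges of the uniform chain}
We turn to Theorem~2. Put $\Delta=|V/2t|$. For $\Delta<1$, let $g(u)=\sin u$ and $\Delta=\cos\gamma$ with $0<\gamma<\pi/2$. For $\Delta=1$, let $g(u)=u$ and $\gamma=1$. For $\Delta>1$, let $g(u)=\sinh u$ and $\Delta=\cosh\gamma$ with $\gamma>0$. After a Jordan--Wigner transformation, and if necessary a rotation of every second spin, $H_0-VN$ is up to a constant a nonzero real multiple of $Q_1=\sum_jk_j$, where
\be
k_j=\frac{\sigma^1_j\sigma^1_{j+1}+\sigma^2_j\sigma^2_{j+1}+\Delta(\sigma^3_j\sigma^3_{j+1}-1)}{2g(\gamma)} .
\ee
After redefining $\beta$ and $\mu$, it suffices to study the dynamics of $Q_1$ in the Gibbs state $\omega$ of $K=\beta Q_1-\mu N$.

We work in the Gelfand--Naimark--Segal Hilbert space. There the vectors $Y\Omega$ with $Y$ local are dense, and $\la X\Omega,Y\Omega\ra=\omega(X^\dg Y)$. Let $U$ implement the shift by one site, and let $\sP$ project on the vectors fixed by time evolution. By von Neumann's ergodic theorem, we must show that the range of $\sP$ is $\mathbb C\Omega$.

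The six-vertex matrix $R(u)$ acts as the identity on two parallel spins, and as
\be
\frac1{g(\gamma+u)}\begin{pmatrix}g(u)&g(\gamma)\\ g(\gamma)&g(u)\end{pmatrix}
\ee
on $|{\uparrow\downarrow}\ra,|{\downarrow\uparrow}\ra$. It obeys $R(u)^{-1}=R(-u)$ and $R(u)^\dg=R(\bar u)$, and is regular and invertible for real $|u|<\gamma$. The matrix $R(0)$ is the swap, and $R(0)R'(0)$ is the bond term $k$. The Yang--Baxter equation reads
\be
R_{ab}(u-v)R_{aj}(u)R_{bj}(v)=R_{bj}(v)R_{aj}(u)R_{ab}(u-v).
\label{YB}
\ee

We use two standard consequences~\cite{Luscher,Boost,GM}. First, on a ring the transfer matrices $\cT(u)=\Tr_a[\cdots R_{a2}(u)R_{a1}(u)]$ commute. On a long enough ring, the coefficient of $u^m$ in $\ln[\cT(0)^{-1}\cT(u)]$ is, up to a scalar, a multiple of a charge $Q_m$. These charges are Hermitian, translation invariant and of finite range, and they commute with each other and with $N$. Second, let $B=\sum_jjk_j$ be the boost operator. The charges can be normalized so that the derivations $\delta_m=i[Q_m,\cdot\,]$ and $\delta_B=i[B,\cdot\,]$ satisfy
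\be
[\delta_B,\delta_m]=\delta_{m+1}
\label{boost}
\ee
on local operators. Our first step is a commutator argument in the spirit of Mourre theory~\cite{Mourre}.

\claim{Lemma 1} {\it $\sP\,\delta_m(Y)\Omega=0$ for all $m\ge1$ and all local $Y$.}

\pf Let $B_b=\sum_jf_jk_j$, where $f_j=j$ for $|j|\le b$, $f_j$ returns linearly to zero at $|j|=2b$, and $f_j=0$ beyond. The operator
\be
A=[K,B_b]=\beta\sum_j(f_{j+1}-f_j)[k_j,k_{j+1}]
\ee
is anti-Hermitian, has mean zero and has bounded coefficients. By (A1), $\omega(A^\dg A)\le Cb$. For a finite volume Gibbs matrix $\varrho$ we have $[B_b,\varrho]=\int_0^1\varrho^\lambda A\varrho^{1-\lambda}d\lambda$. By the three lines theorem, the integrand has trace norm at most $(\Tr\varrho A^\dg A)^{1/2}$. In the infinite volume limit this gives
\be
|\omega([B_b,Z])|\le C\sqrt b\,\|Z\|
\label{sqrtb}
\ee
for every quasilocal $Z$.

Write $X(\tau)=e^{\tau\delta_m}X$. This flow preserves $\omega$, since $Q_m$ commutes with $K$ on rings. If $Y$ is supported in $|j|\le b-C$, Eq.~(\ref{boost}) gives $i[\delta_mB_b,Y]=-\delta_{m+1}Y$, and $[\delta_m,\delta_{m+1}]=0$ gives $[\delta_m^2B_b,Y]=0$. So $\delta_m^2B_b$, whose norm is $O(b^2)$, acts trivially on these sites. Now fix local $X$ and $Y$ and take $b=\lceil\tau^{3/2}\rceil$. Expand $B_b(\tau)$ to first order in $\tau$, and bound the commutator of the remainder with $Y$ by the Lieb--Robinson bound. As $\tau\to\infty$,
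\be
i[B_b(\tau),Y]=-\tau\,\delta_{m+1}Y+O(1)
\ee
in norm. On the other hand,
\be
X(\tau)[B_b(\tau),Y]=[B_b(\tau),X(\tau)Y]-[B_b,X](\tau)\,Y
\ee
has expectation $O(\sqrt b)$, by Eq.~(\ref{sqrtb}) and the invariance of $\omega$. Hence $\omega(X(\tau)\,\delta_{m+1}Y)=O(\tau^{-1/4})$. Averaging over $\tau$ shows that $\delta_{m+1}(Y)\Omega$ is orthogonal to every vector fixed by the flow of $Q_m$.

The lemma is clear for $m=1$. If it holds for $m$, then the range of $\sP$ is fixed by the flow of $Q_m$, because local operators form a core for $\delta_m$~\cite{BR}. It therefore holds for $m+1$. \hfill$\square$

\head{Scattering of test particles}
Next we send a probe through the chain. The resulting maps are conjugations by transfer matrices. Maps of this kind have recently been used to bound spin transport at infinite temperature~\cite{Takasan}.

The probe consists of $d$ auxiliary spins with parameters $\bu=(u_1,\dots,u_d)$, Hilbert space $W$ and particle number $N_W$. It crosses site $j$ by conjugation with $\cL_j=R_{1j}(u_1)\cdots R_{dj}(u_d)$. It crosses an interval $I$ from left to right by conjugation with $M_I=\cdots\cL_{j+1}\cL_j\cdots$, the ordered product over $j\in I$.

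Let $A$ be a local operator on the probe and on the sites to the left of an interval $J$. At $\bu=0$, $\cL_j$ is a cyclic permutation, and crossing $d$ sites transfers the whole content of the probe to the chain. Hence the part of $M_JAM_J^{-1}$ that acts nontrivially on $W$ gains a power of $\bu$ for every $d$ sites. The rest commutes with all later $\cL_j$. As $J$ is extended to the right, each Taylor coefficient therefore stabilizes at a local operator of the chain alone. Call the resulting formal power series $\iota(A)$. For a chain operator $Y$ supported in $I$, define
\be
\hat Y=M_IYM_I^{-1},\qquad\theta_\bu(Y)=\iota(\hat Y),
\ee
with $J$ starting immediately after $I$.

If $M$ is the product over a long ring, then $MY=\theta_\bu(Y)M$ to any given order. Taking the trace over $W$ shows that $\theta_\bu$ is conjugation by $\cT(u_1)\cdots\cT(u_d)$. Its constant term is the shift by $d$ sites. Every other Taylor coefficient of $\theta_\bu(Y)$ is a sum of terms $\delta_m(Y')$ with $Y'$ local. By Lemma~1,
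\be
\sP\,\theta_\bu(Y)\Omega=\sP\,U^dY\Omega
\label{const}
\ee
as formal series.

To sum these series we treat the probe as an integrable impurity~\cite{AJ}. Let a dot denote $\sum_a\partial/\partial u_a$. Differentiating the Yang--Baxter equation gives Sutherland's relation~\cite{Sutherland}, $[k_j,\cL_{j+1}\cL_j]=\cL_{j+1}\dot\cL_j-\dot\cL_{j+1}\cL_j$. Equivalently, the two expressions
\begin{align}
\kappa_j&=\cL_jk_j\cL_j^{-1}+\dot\cL_j\cL_j^{-1}\nonumber\\
&=\cL_{j+1}^{-1}k_j\cL_{j+1}+\cL_{j+1}^{-1}\dot\cL_{j+1}
\label{kappa}
\end{align}
agree. A probe on the bond $(j,j+1)$ is described by $K+\cV_j$, with $\cV_j=\beta(\kappa_j-k_j)-\mu N_W$. Using the second line of Eq.~(\ref{kappa}) for $\kappa_{j-1}$ and the first for $\kappa_j$ gives $\cL_j(K+\cV_{j-1})\cL_j^{-1}=K+\cV_j$.

By (A2), the Dyson series for $e^Ke^{-K-\cV_j}$ converges in infinite volume to a quasilocal operator $E_j$, analytic in $\cV_j$. Let $\omega^0$ be the product of $\omega$ with the normalized trace on $W$. The infinite volume Gibbs functional of $K+\cV_j$ is
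\be
\omega^j_\bu(A)=\omega^0(E_jA)/\omega^0(E_j).
\label{imp}
\ee
It is analytic in $\bu$ wherever the $R(\pm u_a)$ are regular and the denominator is nonzero. We check the denominator below for all the probes we use, including $\bu=0$. The functional has two properties:
\be
\omega^j_\bu(\cL_jA\cL_j^{-1})=\omega^{j-1}_\bu(A),\qquad\omega^j_\bu(Y)=\omega(Y).
\label{move}
\ee
In the second, $Y$ is a local chain operator supported entirely on one side of the probe. The first property is inherited from finite chains. For the second, use the first to move the probe to infinity, away from $Y$, and apply the clustering of $\omega$ to Eq.~(\ref{imp}). Together they give
\be
\omega(\iota(A))=\omega^j_\bu(A)
\label{sum}
\ee
as Taylor series, when $J$ starts at $j+1$. In particular, $\omega(\theta_\bu(Y))=\omega(Y)$.

\head{A transparent pair}
We now take $\bu=(y,-y)$ with $0\le y<\gamma/2$, and write $\theta_y$ and $\omega^j_y$. At $y=0$ this probe shifts every operator by two sites. At $y=\gamma/2$, the fusion point~\cite{KRS}, its singlet component passes through the chain without any effect. We will interpolate between the two and use Eq.~(\ref{const}) to show that time independent vectors are invariant under the shift by two sites.

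The matrix $G=R_{12}(0)R_{12}(2y)$ on $W$ is Hermitian, and its eigenvectors do not depend on $y$. Its eigenvalues are
\be
1,\quad1,\quad\frac{g(\gamma)+g(2y)}{g(\gamma+2y)},\quad\frac{g(\gamma)-g(2y)}{g(\gamma+2y)},
\ee
the last belonging to the singlet $|{\uparrow\downarrow}\ra-|{\downarrow\uparrow}\ra$. All are positive. As $y\to\gamma/2$, the last tends to zero and the others have finite nonzero limits. Equation~(\ref{YB}) gives
\be
G\,R_{1j}(y+\xi)R_{2j}(-y+\xi)=R_{1j}(-y+\xi)R_{2j}(y+\xi)\,G .
\ee
For imaginary $\xi$, this says that $\cL_j^\dg G\cL_j=G$ at $\bu=(y+\xi,-y+\xi)$.

Write $\tilde A=G^{1/2}AG^{-1/2}$. Then $\tilde\cL_j$ is unitary. Differentiating in $\xi$ shows that $G^{1/2}\dot\cL_j\cL_j^{-1}G^{-1/2}$ is Hermitian, and so is $\tilde\cV_j$. Since $G$ commutes with $K$, the denominator in Eq.~(\ref{imp}) is a ratio of partition functions of Hermitian operators, and is at least $e^{-\|\tilde\cV_j\|}$. Moreover $\tilde\omega_y(\tilde A)\equiv\omega^j_y(A)$ is the Gibbs state of $K+\tilde\cV_j$. The same argument applies to two pairs, $\bu=(y,-y,y',-y')$, with $G(y)\otimes G(y')$ in place of $G$.

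\claim{Lemma 2} {\it For local $Y$, the series $v_Y(y)=\theta_y(Y)\Omega$ converges near $y=0$ and continues analytically along $0\le y<\gamma/2$. On this segment $\|v_Y(y)\|=\|Y\Omega\|$.}

\pf The map $\theta_y$ is multiplicative. Since $Y$ and $\theta_y(Y)$ both act trivially on $W$, we may compute it with the unitaries $\tilde\cL_j$. Hence it commutes with the adjoint for real $y$.

Introduce a second pair with parameter $y'$, and mark its operators with primes. Four uses of Eq.~(\ref{YB}) give $\cR\cL_j\cL'_j=\cL'_j\cL_j\cR$, where $\cR$ is a product of four matrices $R(\pm y\pm y')$ acting only on the probes. It is regular and invertible for real $|y|,|y'|<\gamma/2$.

The combined probe crosses $J$ by conjugation with $M_JM'_J$. As $J$ grows, this takes $\hat Y$ to $\theta_y(Y)$, because $M'_J$ commutes with $\hat Y$. Put $\hat X'=M'_IY^\dg M_I'^{-1}$. Since $M_JM'_J=\cR^{-1}M'_JM_J\cR$ and $M_J$ commutes with $\hat X'$, the same conjugation takes $\cR^{-1}\hat X'\cR$ to $\theta_{y'}(Y^\dg)$. By Eq.~(\ref{sum}), with $j$ the right end of $I$,
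\be
\la v_Y(\bar y'),v_Y(y)\ra=\omega^j_{(y,-y,y',-y')}\big(\cR^{-1}\hat X'\cR\,\hat Y\big)
\label{Gram}
\ee
as double Taylor series. The right side is analytic near every point $(y_0,y_0)$ with $0\le y_0<\gamma/2$.

At $y_0=0$, and at any point to which $v_Y$ has already been continued, the coefficient of $(y'-y_0)^m(y-y_0)^m$ in Eq.~(\ref{Gram}) is the squared norm of the $m$th Taylor coefficient of $v_Y$. Cauchy's estimates thus bound the radius of convergence of $v_Y$ from below, uniformly on compact parts of the segment. This gives the continuation. Finally, $\|v_Y(y)\|^2=\omega(\theta_y(Y^\dg Y))=\omega(Y^\dg Y)$ as Taylor series, and hence on the whole segment. \hfill$\square$

\claim{Lemma 3} {\it There is a $q\in(0,1]$ such that, for every local $Y$, $v_Y(y)$ converges weakly as $y\to\gamma/2$ to a vector $v_Y^*$ with}
\be
\|v_Y^*-qY\Omega\|\le(1-q)\|Y\Omega\| .
\label{weak}
\ee

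\pf Let $\Pi$ project on the singlet in $W$. Let $A$ be either $\cL_j$ or $\dot\cL_j\cL_j^{-1}$, both of which are continuous at $y=\gamma/2$. From the eigenvalues of $G$, the two diagonal blocks of $\tilde A$ converge, and $\Pi\tilde A(1-\Pi)\to0$. The singlet block acts on site $j$ alone. It commutes with $\sigma^1_j$ and $\sigma^3_j$, because $R$ commutes with $\sigma^1\otimes\sigma^1$ and $\sigma^3\otimes\sigma^3$, and the singlet is an eigenvector of both. So this block is a scalar. The block $(1-\Pi)\tilde A\Pi$ also tends to zero, by unitarity in the first case and Hermiticity in the second.

Thus $\tilde\cL_j$ and $\tilde\cV_j$ have limits $\cL_*$ and $\cV_*$, which commute with $\Pi$ and are scalars on its range. The states $\tilde\omega_y$ converge to the Gibbs state $\omega_*$ of $K+\cV_*$. For any chain operator $Z$,
\be
\omega_*(\Pi Z)=q\,\omega(Z),\qquad q=\omega_*(\Pi)\ge\tfrac14e^{-2\|\cV_*\|}.
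\label{q}
\ee
By translation invariance, $q$ does not depend on $j$.

Let $X$ and $Y$ be supported in $I$, with right end $j$. As $X$ commutes with $M_J$, Eq.~(\ref{sum}) and analytic continuation give
\be
\la X\Omega,v_Y(y)\ra=\omega^j_y(X^\dg\hat Y)=\tilde\omega_y\big(X^\dg\tilde M_IY\tilde M_I^\dg\big).
\ee
This tends to $\omega_*(X^\dg Y_*)$, where $Y_*=\lim\tilde M_IY\tilde M_I^\dg$ commutes with $\Pi$ and $\Pi Y_*=\Pi Y$. Since $\|v_Y(y)\|$ is bounded, the weak limit exists.

The singlet contributes $q\,\omega(X^\dg Y)$ to the limit. Equation~(\ref{move}) gives $\omega_*(X^\dg X)=\omega(X^\dg X)$ and $\omega_*(Y_*^\dg Y_*)=\omega(Y^\dg Y)$. By Eq.~(\ref{q}), the range of $1-\Pi$ carries the fraction $1-q$ of each. The Cauchy--Schwarz inequality then yields
\be
|\omega_*((1-\Pi)X^\dg Y_*)|\le(1-q)\|X\Omega\|\,\|Y\Omega\| .
\ee
The vectors $X\Omega$ are dense, so Eq.~(\ref{weak}) follows. \hfill$\square$

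\smallskip
We can now complete the proof of Theorem~2. Let $\chi$ be a unit vector in the range of $\sP$. By Eq.~(\ref{const}) and Lemma~2, $\la\chi,v_Y(y)\ra=\la\chi,U^2Y\Omega\ra$ along the whole segment. Letting $y\to\gamma/2$ and using Lemma~3 gives $|\la\chi,(U^2-q)Y\Omega\ra|\le(1-q)\|Y\Omega\|$ for all local $Y$. Hence
\be
\|(U^{-2}-q)\chi\|\le1-q .
\ee
Squaring and using $q>0$ gives ${\rm Re}\,\la\chi,U^2\chi\ra\ge1$, so $U^2\chi=\chi$. By the clustering in (A1), the only such vectors are multiples of $\Omega$. This proves Theorem~2, and with it Theorem~1.

\medskip
In summary, interacting fermions in a slowly varying aperiodic potential have no many-body ME in the thermodynamic limit, whether it is defined by the ETH or by the area law. At every filling and every energy density inside the spectrum, typical eigenstates are locally thermal, for any strength of the potential. The MEs of Ref.~\cite{NG} and the localized regions of Ref.~\cite{LTD} are therefore features of finite systems. Our proof gives no estimate of the size at which they disappear.

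The limit $L\to\infty$ is taken at fixed block length, and this order matters. At $V=0$, Theorem~2 follows from Wick's theorem and the Riemann--Lebesgue lemma. Theorem~1 thus holds there as well, although for $h>2t$ all orbitals are localized on a scale that grows as $L^{1-\nu}$. We have not proved a volume law for half of the chain, nor any statement about level statistics. Whether interactions also destroy localization on this diverging scale remains open.

\end{document}
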